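\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\G}{\Gamma}
\newcommand{\pf}{\noindent{\em Proof: }}
\newcommand{\epf}{\hfill\hbox{\rule{3pt}{6pt}}\medskip}
\numberwithin{equation}{section}

\begin{document}
\title{Distance-regular graphs of large girth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study how large the girth and the diameter of a distance-regular graph of valency $k\geq3$ can be. We show that the girth is $O(k^{3/4}\log k)$, and that the diameter is $O(k^{9/10}\log k)$ as soon as the girth is at least eight. This determines, for all sufficiently large $k$, the largest diameter of a bipartite distance-regular graph of valency $k$: it is $2k-1$, and only the doubled Odd graph attains it. The same holds among all distance-regular graphs whose girth is not $3$, $5$, or $7$. The proof has two parts. We first show that a large girth forces the second largest eigenvalue to be small, and then we bound the diameter in terms of this eigenvalue. We do not decide whether the girth is bounded by an absolute constant.
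\end{abstract}

\section{Introduction}

A connected graph is distance-regular if the number of walks of any given length between two vertices is determined by their distance. For background we refer to the book by Brouwer, Cohen, and Neumaier \cite{bcn} and the survey by Van Dam, Koolen, and Tanaka \cite{dkt}. Bannai and Ito \cite{bi} conjectured that only finitely many such graphs have a given valency $k\geq3$, and this was proved by Bang, Dubickas, Koolen, and Moulton \cite{bdkm}. The girth and the diameter $D$ are therefore bounded by functions of $k$, but that proof gives no useful rate of growth. Chen \cite{chen} recently asked for the true order of the largest diameter, noting that even a bound by an exponential tower of fixed height would be of interest. The known examples have girth at most $12$ and satisfy $D\leq 2k+2$; the doubled Odd graphs have $D=2k-1$.

Better bounds are available when the girth, or some initial part of the intersection array, is allowed to appear in them. The first general bound of this kind is due to Ivanov \cite{ivanov}, and improvements were found by Bang, Hiraki, and Koolen \cite{bhk}, Neumaier and Penji\'c \cite{np}, and Chen and Liu \cite{cl}, among others. Terwilliger \cite{t83} obtained $D\leq(g/2-1)(k-1)+1$ for even girth $g$. Such bounds get weaker as the girth increases, so the graphs of large girth are the ones that they do not control. These are the graphs that we consider here.

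One step of our proof resembles the method that Van Dam and Omidi \cite{vdo} used for strongly walk-regular graphs. They translate a condition on walks into the statement that the nontrivial eigenvalues are roots of a trinomial, and they use the sparseness of this polynomial to bound the number of distinct eigenvalues. A distance-regular graph has $D+1$ distinct eigenvalues, and if its intersection array is mostly that of a tree, then these also come from a sparse polynomial, after a substitution of the form $x=a+b(z+z^{-1})$. Most of the roots $z$ now lie on the unit circle, so we have to count them with a discriminant instead of with Rolle's theorem. The larger part of the work is to show that the intersection array of a graph of large girth has the required shape.

In this paper, we will show that the girth is $O(k^{3/4}\log k)$, and that $D=O(k^{9/10}\log k)$ if the girth is at least eight. Both statements are part of Theorem \ref{thm:main}, which is phrased in terms of the head and thus also covers graphs with triangles. It follows from a bound on the second largest eigenvalue (Theorem \ref{thm:theta}) and a bound on the diameter in terms of that eigenvalue (Theorem \ref{thm:Dtheta}). As a consequence, we find in Corollary \ref{cor:sharp} the exact maximum $2k-1$ of the diameter for large $k$ and every girth other than $3$, $5$, and $7$. We do not use the main theorem of \cite{bdkm}, and all constants are effective. Our methods give neither the exact maximum for the three remaining girths, nor a bound on the girth that is independent of $k$.

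\section{The intersection array and some basic observations}

Throughout, $\G$ is a distance-regular graph on $n$ vertices with valency $k\geq3$, diameter $D$, distance function $d$, and intersection numbers $c_i,a_i,b_i$. Constants implied by the $O$-notation are absolute, and logarithms are natural. For vertices $x$ and $y$, we let $C(x,y)$ and $B(x,y)$ be the sets of neighbors of $y$ that are closer to $x$ and further from $x$ than $y$ is, respectively.

We use the following standard facts \cite[\S4.1]{bcn}. The $c_i$ are nondecreasing, the $b_i$ are nonincreasing, and $c_i\leq b_j$ if $i+j\leq D$. Let $A$ be the adjacency matrix, $A_i$ the distance-$i$ matrix, and $k_i$ its row sum. Then $A_i=v_i(A)$, where $v_i=k_iu_i$ and the polynomials $u_i$ are given by $u_0=1$ and
\begin{equation}\label{eq:rec}
c_iu_{i-1}(x)+a_iu_i(x)+b_iu_{i+1}(x)=xu_i(x)\qquad(0\leq i<D).
\end{equation}
Equivalently, $c_{i+1}v_{i+1}=(x-a_i)v_i-b_{i-1}v_{i-1}$. The distinct eigenvalues $k=\theta_0>\theta_1>\dots>\theta_D$ of $\G$ are the eigenvalues of the symmetric tridiagonal matrix $T$, indexed by $0,\dots,D$, with $T_{ii}=a_i$ and $T_{i,i+1}=\sqrt{b_ic_{i+1}}$. The zeros of $u_i$ are the eigenvalues of the leading $i\times i$ submatrix of $T$. The multiplicities $m(\theta)$ satisfy
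\begin{equation}\label{eq:mult}
m(\theta)\sum_{i=0}^Dk_iu_i(\theta)^2=n\qquad\text{and}\qquad\sum_\theta m(\theta)k_iu_i(\theta)^2=n .
\end{equation}

We call $(c_i,a_i,b_i)$ the $i$-th {\em column}. A {\em run} is a maximal interval of indices in $[1,D-1]$ on which the column is constant. The number $b_i-c_i$ strictly decreases from each run to the next. The first run is the {\em head}, and its length is denoted by $h$. The girth is at most $2h+3$, and $h\geq3$ if the girth is at least eight.

From now on we assume that $h\geq2$, and we write $q=b_1$. Because $c_2=1$, the neighborhood of a vertex is a disjoint union of at least two cliques of size $a_1+1$. Hence $k\leq2q$ and $q\geq2$. The run with column $(q,a_1,1)$, if there is one, is the {\em tail}. It is the last run, and its length is at most $h$, because $c_i=q$ and $b_i=1$ imply that $b_{D-i}=q$ and $c_{D-i}=1$.

We will need two known results on the growth of the intersection numbers; see also \cite[\S7.1]{dkt}.

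\begin{lemma}\label{lem:known}
{\em (i) (Ivanov \cite{ivanov})} A run that starts at an index $p\geq2$ has length at most $p$.

\noindent{\em (ii) (Koolen \cite{koolen})} If $c_s>c_{s-1}$, then $c_s\geq c_i+c_{s-i}$ for $0<i<s$. If $b_s>b_{s+1}$, then $b_s\geq b_{s+i}+c_i$ for $0<i<D-s$.
\end{lemma}

For $1\leq i\leq D-1$, we put
$$W_i=\sqrt{b_ic_i},\qquad\sigma_i=\sqrt{c_i/b_i},\qquad\tau_i=a_i+2W_i=k-(\sqrt{b_i}-\sqrt{c_i})^2 .$$
The $\tau_i$ are the right guide points of \cite{bdkm}. They form a unimodal sequence, which is nondecreasing as long as $b_i\geq c_i$. The polynomials $u_i$ behave very differently to the right and to the left of these points.

\begin{lemma}\label{lem:above}
Let $1\leq s\leq D-1$, $b_s\geq c_s$, and $\tau_s\leq\lambda\leq k$. Let $\sigma$ be the larger root of $b_s\sigma+a_s+c_s/\sigma=\lambda$. Then $u_{i+1}(\lambda)\geq\sigma u_i(\lambda)>0$ for $0\leq i\leq s$, and
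$$\sigma\geq\sigma_s\Bigl(1+\sqrt{(\lambda-\tau_s)/W_s}\Bigr).$$
In particular, all zeros of $u_1,\dots,u_{s+1}$ are less than $\tau_s$.
\end{lemma}

\pf We have $\sigma_s\leq\sigma\leq1$. The number $b_i\sigma+a_i+c_i/\sigma=k-(1-\sigma)(b_i-c_i/\sigma)$ is nondecreasing in $i$, so it is at most $\lambda$ for $i\leq s$. By induction and \eqref{eq:rec}, it follows that
$$b_iu_{i+1}(\lambda)\geq(\lambda-a_i-c_i/\sigma)u_i(\lambda)\geq b_i\sigma u_i(\lambda).$$
Finally, $\rho=\sigma/\sigma_s\geq1$ satisfies $(\rho-1)^2=\rho(\lambda-\tau_s)/W_s$. \epf

\begin{lemma}\label{lem:inside}
Let the indices $p,\dots,p+\ell-1$ belong to one run, with $b_p\geq c_p$, and let $|\theta-a_p|\leq2W_p$. Write $M_i=\max(|u_{i-1}(\theta)|,|u_i(\theta)|)$. Then $M_{p+\ell}\leq2D\sqrt k\,\sigma_p^{\ell}M_p$.
\end{lemma}

\pf Let $U_i$ be the value of the $i$-th Chebyshev polynomial of the second kind at $(\theta-a_p)/(2W_p)$, so that $|U_i|\leq i+1$. By \eqref{eq:rec}, we have
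$$u_{p+i}(\theta)=\sigma_p^i\bigl(U_iu_p(\theta)-\sigma_pU_{i-1}u_{p-1}(\theta)\bigr)\qquad(0\leq i\leq\ell).$$
Now use that $k^{-1/2}\leq\sigma_p\leq1$. \epf

\section{The second largest eigenvalue}

Terwilliger used the Euclidean representation of a subtree to bound multiplicities \cite{t82}, and that of a quadrangle to bound $\theta_1$ (see \cite[\S4.4]{bcn}). We will apply the representation to a large subtree together with the shortest cycles through it. Let us call a walk $x_0,x_1,\dots,x_\ell$ {\em reduced} if $d(x_{i-1},x_{i+1})=2$ for $0<i<\ell$.

\begin{lemma}\label{lem:reduced}
Every reduced walk of length at most $h+1$ is a geodesic. Moreover, $b_{h+1}<q$.
\end{lemma}

\pf Let $x_0,\dots,x_i$ be a geodesic with $i\geq1$ and $b_i=q$. Then $B(x_0,x_i)$ is contained in $B(x_{i-1},x_i)$ and has the same size, so the two sets are equal. This gives the first statement by induction.

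Suppose that $b_{h+1}=q$. Then $c_{h+1}\geq2$ by the definition of $h$. Take a geodesic $x_0,\dots,x_{h+1}$ and a vertex $x\neq x_h$ in $C(x_0,x_{h+1})$. Because $x\notin B(x_0,x_{h+1})=B(x_h,x_{h+1})$, it is adjacent to $x_h$. Because $x\notin B(x_0,x_h)=B(x_{h-1},x_h)$, it is adjacent to $x_{h-1}$. So $x_{h-1}$ and $x_{h+1}$ have two common neighbors, contrary to $c_2=1$. \epf

\begin{theorem}\label{thm:theta}
Let $h\geq3$, and put $\gamma=1-\frac{\lfloor(h-1)/2\rfloor}{2h+2}$. Then $\theta_1\leq a_1+3q^{\gamma}$.
\end{theorem}

\pf We may assume that $\theta_1>\tau_1=a_1+2\sqrt q$. In this proof we write $u_i=u_i(\theta_1)$. By Lemma \ref{lem:above}, the numbers $u_0,\dots,u_{h+1}$ are positive, and $u_{h+1}\geq\sigma^{h+1}$, where $\sigma\geq q^{-1/2}$ satisfies $q\sigma+1/\sigma=\theta_1-a_1$. Because $\sum_ik_iu_i=0$, it follows that $D\geq h+2$.

Let $\delta_i=u_i-u_{i+1}$. Then $k-\theta_1=k\delta_0$, and \eqref{eq:rec} becomes $b_i\delta_i=c_i\delta_{i-1}+k\delta_0u_i$. Thus $\delta_0,\dots,\delta_{h+1}$ are positive, and
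$$\delta_1\leq\frac{k+1}{q}\,\delta_0\leq3\delta_0,\qquad\delta_{h+1}\geq\delta_0u_{h+1}.$$
The matrix $(u_{d(x,y)})$ is a positive multiple of the projection onto the eigenspace of $\theta_1$. So there are unit vectors $\hat x$ with $\langle\hat x,\hat y\rangle=u_{d(x,y)}$.

Let $r=\lfloor(h-1)/2\rfloor$, and fix a geodesic $z',z,\dots,w_0$ with $d(z,w_0)=h-r$. Extend it in all possible ways by $r$ steps to a reduced walk, and let $\Omega$ be the set of end vertices. By Lemma \ref{lem:reduced}, each $w\in\Omega$ has $d(z,w)=h$ and $d(z',w)=h+1$, and $|\Omega|=q^r$ because $c_h=1$. The same lemma shows that the nonempty set $B(z',w)$ is a proper subset of $B(z,w)$. Choose $w^+\in B(z',w)$ and $w^-\in B(z,w)\setminus B(z',w)$, and let $V_w=\widehat{w^-}-\widehat{w^+}$.

Both $w^+$ and $w^-$ are at distance $h+1$ from $z$, whereas $d(z',w^+)=h+2$ and $d(z',w^-)\in\{h,h+1\}$. Therefore
$$\langle\widehat{z'}-\hat z,V_w\rangle\geq\delta_{h+1},\qquad\|V_w\|^2\leq2(1-u_2)\leq8\delta_0,\qquad\|\widehat{z'}-\hat z\|^2=2\delta_0 .$$

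We claim that the vectors $V_w$ are mutually orthogonal. Let $w_1,w_2\in\Omega$ be distinct. Let $y$ be the last common vertex of the two walks that lead to them, and let $y_1$ and $y_2$ be its successors on these walks. Consider the walk $w_1^{\pm},w_1,\dots,y_1,y,y_2,\dots,w_2,w_2^{\pm}$, in which we omit $y$ if $y_1$ and $y_2$ are adjacent. This walk is reduced; in the adjacent case this follows from $c_2=1$. Its length is at most $2r+2\leq h+1$, so it is a geodesic. Hence the four distances $d(w_1^\pm,w_2^\pm)$ are equal, which proves the claim.

Bessel's inequality now gives $q^r\delta_{h+1}^2\leq16\delta_0^2$, and so $\sigma^{h+1}\leq u_{h+1}\leq4q^{-r/2}$. We conclude that $\theta_1-a_1=q\sigma+1/\sigma\leq\sqrt2\,q^\gamma+\sqrt q\leq3q^\gamma$. \epf

For the rest of the paper, $\Theta$ is any real number such that
\begin{equation}\label{eq:Theta}
\Theta\geq\sqrt k\qquad\text{and}\qquad\theta_1\leq a_1+\Theta .
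\end{equation}
A small $\Theta$ leaves room for only a few different columns. To see this, we define
$$e_i=q-1-|b_i-c_i|=\bigl(q-\max(b_i,c_i)\bigr)+\bigl(\min(b_i,c_i)-1\bigr)\qquad(1\leq i\leq D-1).$$
Both terms on the right are nonnegative, and $e_i=0$ precisely in the head and the tail. Each value of $e_i$ occurs in at most two runs.

\begin{lemma}\label{lem:few}
We have $\tau_i-a_1\geq\max(W_i,e_i)$ and $\tau_i-\tau_1\geq e_i/7$ for $1\leq i\leq D-1$. At most six of these indices satisfy $\tau_i>a_1+3\Theta$. In particular, there are $O(\Theta)$ runs.
\end{lemma}

\pf Let $M=\max(b_i,c_i)$ and $M'=\min(b_i,c_i)$. Because $W_i\geq M'$, we have $a_i+W_i-a_1\geq q+1-M>0$. This gives the first inequality, and also
\begin{equation}\label{eq:third}
a_i+\tfrac43W_i-a_1\geq\tfrac13(\tau_i-a_1).
\end{equation}
The second inequality follows from
$$\tau_i-\tau_1=(\sqrt q-1)^2-(\sqrt M-\sqrt{M'})^2\geq(\sqrt q-1)\bigl(\sqrt q-\sqrt M+\sqrt{M'}-1\bigr)\geq\frac{\sqrt q-1}{2\sqrt q}\,e_i .$$

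The indices with $\tau_i>a_1+3\Theta$ form an interval. Consider the principal submatrix of $T$ on three consecutive ones. Because $T_{i,i+1}\geq\max(W_i,W_{i+1})$, its average row sum is at least the average of $a_i+\frac43W_i$ over the three indices. By \eqref{eq:third}, it thus has an eigenvalue larger than $a_1+\Theta$. Seven such indices would give two of these submatrices with one index between them, and then $\theta_1>a_1+\Theta$ by interlacing. \epf

\section{Repeated columns}

Next, we need to limit the length of the runs. A long run will give us two sets of vertices $X$ and $Y$ such that all distances between $X$ and $Y$ are the same, and we will estimate $|X||Y|$ from both sides. The first lemma rests on the inclusions that also underlie Ivanov's bound.

\begin{lemma}\label{lem:add}
Let $x\sim x'$ and $y\sim y'$. If the four distances from $x,x'$ to $y,y'$ belong to one run, then $d(x,y)+d(x',y')=d(x,y')+d(x',y)$.
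\end{lemma}

\pf This is clear if the four distances are equal. Otherwise we may assume by symmetry that $d(x',y)=d(x,y)+1$. Then $C(x,y)\subseteq C(x',y)$ and $B(x',y)\subseteq B(x,y)$, and both inclusions are equalities because the two columns are equal. Hence $d(x',y')-d(x',y)=d(x,y')-d(x,y)$. \epf

For the lower bound we use a Sturm comparison for spherical averages, similar to the one used by Kahale \cite{kahale}. Inequalities between vectors are meant entrywise.

\begin{lemma}\label{lem:sturm}
Let $\phi\geq0$ be a vector with $A\phi\geq\lambda\phi$, and let $u_0(\lambda),\dots,u_r(\lambda)$ be positive. Then $A_r\phi\geq v_r(\lambda)\phi$.
\end{lemma}

\pf Fix a vertex $x$, and write $\phi_i=(A_i\phi)(x)/k_i$ and $u_i=u_i(\lambda)$. From $A_iA\phi\geq\lambda A_i\phi$ we obtain $c_i\phi_{i-1}+a_i\phi_i+b_i\phi_{i+1}\geq\lambda\phi_i$. Let $Z_i=k_ib_i(\phi_{i+1}u_i-\phi_iu_{i+1})$ and $Z_{-1}=0$. By \eqref{eq:rec} and $k_{i-1}b_{i-1}=k_ic_i$, we have
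$$Z_i-Z_{i-1}=k_iu_i\bigl(c_i\phi_{i-1}+(a_i-\lambda)\phi_i+b_i\phi_{i+1}\bigr)\geq0\qquad(0\leq i<r).$$
So $\phi_i/u_i$ is nondecreasing for $0\leq i\leq r$, and $\phi_r\geq u_r\phi(x)$. \epf

The upper bound is an argument of expander mixing type, applied to the resolvent of $A$.

\begin{lemma}\label{lem:rect}
Let $X$ and $Y$ be sets of vertices such that $d(x,y)=m<D$ for all $x\in X$ and $y\in Y$. Then every interval in $[-k,k]$ of length at least $\frac1{20}$ contains a number $\theta$ with $\sqrt{|X||Y|}=O(k^2D^4|v_m(\theta)|)$.
\end{lemma}

\pf Choose $\theta$ in the interval at distance at least $1/(40D)$ from the $m$ zeros of $v_m$. Let $\varepsilon=1/(40D^2)$ and $\zeta=\theta+\mathrm i\varepsilon$. Then $|v_m(\zeta)|\leq(1+D^{-2})^{m/2}|v_m(\theta)|\leq2|v_m(\theta)|$.

Let $G=(\zeta I-T)^{-1}$. The matrix $T$ represents $A$ on the normalized characteristic vectors of the spheres around a vertex. So the entries of $(\zeta I-A)^{-1}$ at distance $m$ equal $G_{0m}/\sqrt{k_m}$. The first $m$ equations for column $m$ of $G$ give $G_{mm}=\sqrt{k_m}\,u_m(\zeta)G_{0m}$, so these entries equal $G_{mm}/v_m(\zeta)$.

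By the spectral theorem, $G_{mm}$ is a convex combination of the numbers $1/(\zeta-\theta_i)$. Hence $|G_{mm}|\geq|\mathrm{Im}\,G_{mm}|\geq\varepsilon/(2k+1)^2$. The matrix $(\zeta I-A)^{-1}$ has norm at most $1/\varepsilon$, so summing its entries over $X\times Y$ gives
$$|X||Y|\,\frac{\varepsilon}{(2k+1)^2|v_m(\zeta)|}\leq\frac{\sqrt{|X||Y|}}{\varepsilon},$$
and the result follows. \epf

Together, these lemmas give the inequality that we will apply to long runs.

\begin{proposition}\label{prop:run}
Let $w\geq0$, and let the indices $m-w-1,\dots,m+w+1$ belong to one run. Let $\lambda\leq\tau_m-\pi^2W_m/(w+2)^2$, and let $u_0(\lambda),\dots,u_r(\lambda)$ be positive. Then every interval in $[-k,k]$ of length at least $\frac1{20}$ contains a number $\theta$ with
$$v_r(\lambda)=O(k^2D^6|v_m(\theta)|).$$
\end{proposition}

\pf Let $(c,a,b)$ be the column of the run, and fix vertices $x_0,y_0$ at distance $m-w$. Put $f(x)=d(x,y_0)-(m-w)$ and $g(y)=d(x_0,y)-(m-w)$. Let $K$ be the component of $x_0$ in the subgraph induced on $\{x:0\leq f(x)\leq w\}$, and let $L$ be the component of $y_0$ in the subgraph induced on $\{y:0\leq g(y)\leq w\}$. We claim that
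\begin{equation}\label{eq:add}
d(x,y)=m-w+f(x)+g(y)\qquad(x\in K,\ y\in L).
\end{equation}
This is true if $x=x_0$ or $y=y_0$. Suppose that it holds for $(x,y)$, $(x',y)$, and $(x,y')$, where $x\sim x'$ in $K$ and $y\sim y'$ in $L$. Then these three distances lie in $[m-w,m+w]$, so $d(x',y')$ also belongs to the run. By Lemma \ref{lem:add}, \eqref{eq:add} holds for $(x',y')$. The claim follows by induction along paths in $K$ and $L$.

Let $K_i$ and $L_i$ be the subsets of $K$ and $L$ on which $f=i$ and $g=i$, and let $\omega=\sqrt{b/c}$. By counting edges, we find that $|K_i|=\omega^{2i}|K_0|$ and $|L_i|=\omega^{2i}|L_0|$. Define $\phi(x)=\omega^{-i}\sin\frac{(i+1)\pi}{w+2}$ for $x\in K_i$, and $\phi(x)=0$ outside $K$. On $K$ we have $A\phi=(a+2\sqrt{bc}\cos\frac\pi{w+2})\phi$, and hence $A\phi\geq\lambda\phi$ everywhere. By Lemma \ref{lem:sturm}, $v_r(\lambda)\max_x\phi(x)\leq\sum_x\phi(x)$. Here
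$$\max_x\phi(x)\geq\frac{2\max(1,\omega^{-w})}{w+2}\qquad\text{and}\qquad\sum_x\phi(x)\leq(w+1)\max(1,\omega^w)|K_0| .$$
Thus $v_r(\lambda)\leq D^2\omega^w|K_0|$, and similarly $v_r(\lambda)\leq D^2\omega^w|L_0|$. It follows that $v_r(\lambda)\leq D^2\sqrt{|K_0||L_w|}$. By \eqref{eq:add}, Lemma \ref{lem:rect} applies to $X=K_0$ and $Y=L_w$. \epf

\section{Graphs with a short middle part}

Let $j$ be the number of indices in $[1,D-1]$ that belong to neither the head nor the tail. After the substitution $x=a_1+\sqrt q(z+z^{-1})$ and multiplication by $(z-z^{-1})^2$, the minimal polynomial of $A$ has only $O(j+1)$ terms. This is the sparse situation that was described in the introduction.

Bang, Koolen, and Moulton \cite{bkm}, extending work of Bannai and Ito and of Suzuki, showed that for fixed $k$ only finitely many graphs have $j$ below a certain small multiple of $h$. We need a version in which the dependence on $k$ is explicit. As in their work, and in that of Feit and Higman \cite{fh}, we use that algebraically conjugate eigenvalues have the same multiplicity. The estimate of the discriminant goes back to Fekete \cite{fekete}.

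\begin{proposition}\label{prop:middle}
We have $h=O((j+1)\log k)$.
\end{proposition}

\pf Let $J=j+3$, and let $\nu$ be a large absolute constant (an integer), to be fixed below. We may assume that $h\geq16J$ and $h\geq\nu$. Then $D+1\leq2h+j+2\leq3h$.

The matrix $T'=(T-a_1I)/\sqrt q$ has eigenvalues $y_\theta=(\theta-a_1)/\sqrt q$. If we delete the $J$ indices $0,h,h+1,\dots,h+j,D$ from $T'$, then the adjacency matrix of at most two paths remains. By interlacing, at most $2J$ eigenvalues $\theta$ have $|y_\theta|>2$, and at most $2J+(D+1)/12\leq3h/8$ have $|y_\theta|>2\cos\frac\pi{24}$.

We first estimate $S(\theta)=\sum_{i=0}^hk_iu_i(\theta)^2$. Write $y=y_\theta$, $z_i=q^{i/2}u_i(\theta)$, and $s=a_1+1$. Because $k_i=kq^{i-1}$ for $1\leq i\leq h$, the number $S(\theta)$ lies between $\sum_{i=0}^hz_i^2$ and twice this sum. By \eqref{eq:rec}, $z_{i+1}=yz_i-z_{i-1}$ for $1\leq i\leq h$. So $H=z_i^2-yz_iz_{i+1}+z_{i+1}^2$ is the same for $i=0,\dots,h$, and taking $i=0$ gives
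$$H=(q+1-y\sqrt q)(s^2+q+ys\sqrt q)/k^2 .$$
Let $H_0=q(s^2+q)/k^2$. Then $H\leq8H_0$ if $|y|\leq2$, and $H\geq H_0/12$ if $0\leq y\leq2$. Because $(1-y^2/4)z_i^2\leq H$, we obtain
\begin{equation}\label{eq:center}
S(\theta)=O(hH_0)\qquad\text{if }|y_\theta|\leq2\cos\tfrac\pi{24}.
\end{equation}

Now let $2-\nu^{-2}<y\leq2$. Consider $\nu+1$ consecutive terms among $z_0,\dots,z_h$, and let $Z$ be their largest absolute value. Their second differences $(y-2)z_i$ are at most $Z/\nu^2$ in absolute value, and the average of their first differences is at most $2Z/\nu$ in absolute value. So all first differences are at most $3Z/\nu$ in absolute value, and
$$H=(z_{i+1}-z_i)^2+(2-y)z_iz_{i+1}\leq10Z^2/\nu^2 .$$
There are at least $h/(4\nu)$ disjoint groups of this kind, and hence
\begin{equation}\label{eq:edge}
S(\theta)\geq\nu hH_0/480\qquad\text{if }2-\nu^{-2}<y_\theta\leq2 .
\end{equation}

By \eqref{eq:mult}, the $D+1\leq 3h$ numbers $m(\theta)S(\theta)/n$ are at most $1$ and have sum $h+1$. So more than $h/2$ of them are at least $\frac16$, and more than $h/8$ of the corresponding eigenvalues are covered by \eqref{eq:center}. Let $\mathcal S$ be the set of all algebraic conjugates of the latter eigenvalues, and let $N=|\mathcal S|>h/8$. Every $\theta\in\mathcal S$ satisfies $S(\theta)\leq n/m(\theta)=O(hH_0)$. By \eqref{eq:edge}, we can therefore fix $\nu$ such that no $\theta\in\mathcal S$ has $2-\nu^{-2}<y_\theta\leq2$. Consider the product
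$$\Pi=\prod(y_\theta-y_{\theta'})=q^{-N(N-1)/2}\prod(\theta-\theta'),$$
taken over all ordered pairs of distinct elements of $\mathcal S$. It is a nonzero rational number.

At most $J$ diagonal entries of $T'$ are nonzero, and these lie in $q^{-1/2}\mathbb Z$. At most $J$ of the numbers $(T'_{i,i+1})^2$ differ from $1$, and these lie in $q^{-1}\mathbb Z$. So with $M=q^{2J}$, the polynomial $M\det(xI-T')$ has algebraic integer coefficients. By Gauss's lemma, $|M|_p\prod_\theta\max(1,|y_\theta|_p)\leq1$ for every nonarchimedean absolute value $|\cdot|_p$ on the algebraic numbers. It follows that $M^{2N}\Pi$ is an integer, and so $|\Pi|\geq M^{-2N}$.

On the other hand, $|\Pi|$ is the square of the Vandermonde determinant $\det(P_i(y_\theta))$, where $0\leq i<N$, $\theta\in\mathcal S$, and $P_i$ is any monic polynomial of degree $i$. We take the monic Chebyshev polynomials of the interval $[-2,2-\nu^{-2}]$. On this interval $|P_i|\leq2\kappa^i$, where $\kappa=1-1/(4\nu^2)$. At most $2J$ of our points $y_\theta$ lie outside the interval, and at these $|P_i(y_\theta)|\leq(2k+2)^i\leq\kappa^i(4k)^N$. Therefore
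$$M^{-N}\leq|\Pi|^{1/2}\leq N!\,2^N\kappa^{N(N-1)/2}(4k)^{2JN}.$$
Thus $\kappa^{-(N-1)/2}\leq2N(4kq)^{2J}$. Because $\kappa<1$ is an absolute constant, $N=O(J\log k)$. \epf

\section{A bound on the head}

We now show that the middle part is short whenever the head is long. In this section and in Proposition \ref{prop:small}, we may assume that $D\geq\Theta$, because otherwise there is nothing to prove. Then $k\leq D^2$ by \eqref{eq:Theta}.

\begin{proposition}\label{prop:head}
We have $h=O(\Theta\log D)$.
\end{proposition}

\pf For $e\geq1$, let $w(e)=\lceil21\sqrt{\Theta/e}\,\rceil$. Consider a run other than the head and the tail, and let $e$ and $\tau$ be the values of $e_i$ and $\tau_i$ on it. We call the run {\em long} if $\tau\leq a_1+3\Theta$ and its length is at least $2w(e)+3$, and {\em short} otherwise. By Lemma \ref{lem:few}, the short runs have total length at most $6+2\sum_{e\leq3\Theta}(2w(e)+2)=O(\Theta)$. If there are no long runs, then we are done by Proposition \ref{prop:middle}.

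Take a long run, let $w=w(e)$, and let $m$ be such that $m-w-1,\dots,m+w+1$ belong to it. Let $\lambda=\tau_1+e/14$. By Lemma \ref{lem:few}, $W_m\leq3\Theta$ and $\tau\geq\tau_1+e/7$, so $\lambda\leq\tau-\pi^2W_m/(w+2)^2$. By Lemma \ref{lem:above}, the numbers $u_0(\lambda),\dots,u_h(\lambda)$ are positive, and $v_h(\lambda)\geq q^{h/2}\rho^h$, where $\rho=1+(e/(14\sqrt q))^{1/2}$. Proposition \ref{prop:run} now gives a number $\theta\in[a_1,a_1+1]$ with
\begin{equation}\label{eq:long}
q^{h/2}\rho^h\leq D^{O(1)}|v_m(\theta)| .
\end{equation}
By Lemma \ref{lem:inside}, $|v_{h-1}(\theta)|$ and $|v_h(\theta)|$ are at most $D^{O(1)}q^{h/2}$. For the later indices, we use that
\begin{equation}\label{eq:step}
|v_{i+1}(\theta)|\leq\frac{|\theta-a_i|+b_{i-1}}{c_{i+1}}\max(|v_{i-1}(\theta)|,|v_i(\theta)|).
\end{equation}
The fraction is at most $2k$, so \eqref{eq:long} implies that
\begin{equation}\label{eq:hrho}
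h\log\rho=O((m-h)\log D).
\end{equation}

We apply this to the first long run, with $m$ as small as possible. Let $(c,a,b)$ be its column. If $b\geq c$, then all earlier runs have smaller values of $e_i$ and $\tau_i$, so $m-h=O(\sum_{e'\leq e}w(e'))=O(\sqrt{\Theta e})$. Because $\sqrt q\leq\Theta$ and $e\leq3\Theta$, the number $\log\rho$ is at least a constant multiple of $\sqrt{e/\Theta}$, and \eqref{eq:hrho} gives the result. If $e\geq\sqrt q$ or $q<81$, then $\log\rho$ is at least a positive constant and $m-h=O(\Theta)$, and again \eqref{eq:hrho} gives the result.

What remains is the case that $b<c$, $e<\sqrt q$, and $q\geq81$. The indices with $b_i<c_i$ and $e_i<\sqrt q$ form an interval $[p,D-1]$. It contains the first long run, so it contains all long runs, and $p-h=O(\Theta)$. For $p<i<D$, we have $b_{i-1}\leq1+\sqrt q$, $c_{i+1}\geq q-\sqrt q$, and $|a_i-a_1|\leq e_i$. So for these $i$ the fraction in \eqref{eq:step} is at most $2(1+\sqrt q)/(q-\sqrt q)\leq q^{-1/4}$.

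Now apply \eqref{eq:long} to the last long run, with $m$ as large as possible. We find that
$$1\leq D^{O(\Theta)}q^{-(m-p)/8},$$
and hence $(m-p)\log k=O(\Theta\log D)$. This run ends at $m+O(\sqrt\Theta)$, and it is followed only by short runs and the tail. Thus $j\log k=O(\Theta\log D)$, and Proposition \ref{prop:middle} finishes the proof. \epf

\section{The diameter and the girth}

It remains to consider graphs whose diameter is much larger than their head. Here the head is too short to give a contradiction by itself, so we compare a well-chosen run with everything that precedes it.

\begin{proposition}\label{prop:small}
If $h<\lfloor D/100\rfloor$, then $D=O(\Theta\log D)$.
\end{proposition}

\pf We may assume that $D\geq C_0\Theta\log D$ for a large absolute constant $C_0$. Let $i_0=\lfloor D/100\rfloor$ and $i_1=\lfloor D/10\rfloor$.

We first show that $b_i\geq2c_i$ for $i\leq i_1$. By Lemma \ref{lem:known}(i), there is an $s$ with $2i_1<s\leq4i_1$ such that columns $s-1$ and $s$ differ. We use Lemma \ref{lem:known}(ii). If $c_s>c_{s-1}$, then $b_{i_1}\geq c_s\geq2c_{i_1}$. If $b_{s-1}>b_s$, then $b_{i_1}\geq b_{s-1}\geq b_{s-1+i_1}+c_{i_1}\geq2c_{i_1}$. This proves the assertion. In the region $b\geq2c$, the partial derivatives of $k-(\sqrt b-\sqrt c)^2$ with respect to $-b$ and $c$ exceed $\frac14$. Hence, within $[1,i_1]$,
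\begin{equation}\label{eq:spacing}
\tau_i\text{ increases by at least $\tfrac14$ from each run to the next.}
\end{equation}

Next, we choose a run. Let $R_0$ be the run that contains $i_0$. Let $R_1,R_2,\dots$ be the subsequent runs that are contained in $[1,i_1]$, and let $\ell_1,\ell_2,\dots$ be their lengths. By Lemma \ref{lem:known}(i), these runs cover $[2i_0,i_1/2]$, so $\sum_t\ell_t\geq D/40$. Choose $t$ such that $t\ell_t$ is maximal, and write $\ell=\ell_t$. Then
$$t\ell\geq\frac{D}{40(1+\log D)}\geq\frac{C_0\Theta}{80}.$$
Let $p$ be the first index of $R_t$, let $(c,a,b)$ be its column, and put
$$W=W_p,\qquad\tau=\tau_p,\qquad\alpha=\min(t,W),\qquad\beta=\sqrt{\alpha W}.$$
Note that $1\leq\alpha\leq\beta\leq W$ and $\sqrt W\leq\beta$. By Lemma \ref{lem:few}, $t=O(\Theta)$, so $\ell\geq7$ if $C_0$ is large. The same lemma then gives $a_1<\tau_i\leq\tau\leq a_1+3\Theta$ and $W_i\leq3\Theta$ for all indices $i\geq1$ up to the end of $R_t$. In particular $\max(t,W)=O(\Theta)$, so $W/\ell\leq\alpha/400$ if $C_0$ is large.

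Now let
$$w=\min\bigl(\lfloor(\ell-3)/2\rfloor,\lceil10\sqrt W\rceil\bigr),\qquad m=p+w+1,\qquad\Delta=\frac{\pi^2W}{(w+2)^2},\qquad\lambda=\tau-\Delta,$$
and let $r$ be the least index with $\tau_r>\lambda$. We claim that $\Delta\leq\alpha/10$ and $p-r\leq\alpha$. If $w=\lceil10\sqrt W\rceil$, then $\Delta<\frac1{10}$, and $r=p$ by \eqref{eq:spacing}. Otherwise $\Delta\leq40W/\ell^2\leq\alpha/(10\ell)$. By \eqref{eq:spacing}, the interval $[r,p-1]$ then consists of at most $4\Delta\leq t/2$ runs. Each of these has length at most $2\ell$ by the choice of $t$, so $p-r\leq8\Delta\ell\leq\alpha$. This proves the claim, and it follows that $m-r\leq13\beta$. It also follows from \eqref{eq:spacing} that
\begin{equation}\label{eq:early}
\lambda-\tau_i\geq t/4-t/10\geq t/8\qquad(1\leq i\leq i_0),
\end{equation}
and in particular $r>i_0$.

By Lemma \ref{lem:above}, $u_0(\lambda),\dots,u_r(\lambda)$ are positive. Proposition \ref{prop:run} thus gives a number $\theta\in[\tau-\beta/4,\tau-\beta/5]$ with
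\begin{equation}\label{eq:key}
v_r(\lambda)\leq D^{O(1)}|v_m(\theta)| .
\end{equation}
Note that $\theta>0$ and $\lambda-\theta\geq\beta/10$. Let $f\geq 1$ be the least index with $\tau_f\geq\theta$, so that $f\leq r$, and let $\varepsilon=\beta/(90\Theta)$. We compare the two sides of \eqref{eq:key}, first up to index $f$ and then beyond it.

Let $i\in\{f-1,f\}$. All zeros $z$ of $u_i$ are less than $\theta$; this follows from Lemma \ref{lem:above} if $f\geq2$, and from $\theta>0$ if $f=1$. If $i\geq2$, then by interlacing the $i-1$ largest zeros have sum at least $a_1+\dots+a_{i-1}$. Moreover, $\lambda-a_s=\lambda-\tau_s+2W_s\leq9\Theta$ for $1\leq s<i$. So $\sum_z(\lambda-z)^{-1}\geq(i-1)/(9\Theta)$ by the Cauchy--Schwarz inequality, and this is trivially true for $i\leq1$. Therefore
$$0<\frac{u_i(\theta)}{u_i(\lambda)}=\prod_z\Bigl(1-\frac{\lambda-\theta}{\lambda-z}\Bigr)\leq\exp(-(f-2)\varepsilon).$$
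Lemma \ref{lem:above} also gives $u_{f-1}(\lambda)\leq\sqrt k\,u_f(\lambda)$.

Now let $f\leq i<m$. Then $\theta\leq\tau_i\leq\tau$, so
$$W/4\geq\tau-\tau_i\geq2(\sqrt b-\sqrt c)(\sqrt c-\sqrt{c_i})\geq\tfrac12\sqrt b\,(\sqrt c-\sqrt{c_i}).$$
Hence $W_i\geq W/2$, and so $|\theta-a_i|\leq2W_i$. By \eqref{eq:spacing}, these indices meet at most $\beta+1$ runs. Applying Lemma \ref{lem:inside} to each of them, we obtain
\begin{equation}\label{eq:upper}
|u_m(\theta)|\leq D^{O(\beta)}\exp(-(f-2)\varepsilon)\,u_f(\lambda)\prod_{i=f}^{m-1}\sigma_i .
\end{equation}
On the other hand, $u_{i+1}(\lambda)\geq\sigma_iu_i(\lambda)$ for $f\leq i<r$ by Lemma \ref{lem:above}. If also $i\leq i_0$, then by \eqref{eq:early} and $\beta^2\leq3t\Theta$ the lemma gives an extra factor of at least
$$1+\sqrt{t/(24\Theta)}\geq1+\beta/(9\Theta)\geq\exp(\varepsilon).$$
Thus
\begin{equation}\label{eq:lower}
u_r(\lambda)\geq\exp(\varepsilon\max(0,i_0-f+1))\,u_f(\lambda)\prod_{i=f}^{r-1}\sigma_i .
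\end{equation}

We have $\sigma_i\leq1$ for $i<m$, and $k_m\leq k^{13\beta}k_r$. So \eqref{eq:upper} and \eqref{eq:lower} give
$$|v_m(\theta)|\leq D^{O(\beta)}\exp(-(i_0-1)\varepsilon)\,v_r(\lambda).$$
Together with \eqref{eq:key}, this shows that $(i_0-1)\varepsilon=O(\beta\log D)$, that is, $i_0=O(\Theta\log D)$. \epf

We can now combine the two cases.

\begin{theorem}\label{thm:Dtheta}
Let $\G$ be a distance-regular graph with valency $k\geq3$ and head $h\geq2$. Then $D=O\bigl(\max(\theta_1-a_1,\sqrt k)\log k\bigr)$.
\end{theorem}

\pf Take $\Theta=\max(\theta_1-a_1,\sqrt k)\leq k$. By Propositions \ref{prop:head} and \ref{prop:small}, $D=O(\Theta\log D)$. This implies that $D=O(\Theta\log k)$. \epf

Inserting the bound on $\theta_1$ gives our main result.

\begin{theorem}\label{thm:main}
Let $\G$ be a distance-regular graph with valency $k\geq3$. Then its head and its girth are $O(k^{3/4}\log k)$. If its head $h$ is at least three, and in particular if its girth is at least eight, then
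$$D=O(k^\gamma\log k),\qquad\text{where }\gamma=1-\frac{\lfloor(h-1)/2\rfloor}{2h+2}\leq\min\Bigl(\frac9{10},\ \frac34+\frac3{4h+4}\Bigr).$$
\end{theorem}

\pf The bound on $D$ follows from Theorems \ref{thm:theta} and \ref{thm:Dtheta}. For the head, we may assume that $h\geq\max(3,\log k)$. Then $k^\gamma=O(k^{3/4})$, and so $h<D=O(k^{3/4}\log k)$. The girth is at most $2h+3$. \epf

The condition $h\geq3$ cannot be dropped from the bound on $D$, because the doubled Odd graph of valency $k$ has $h=2$ and $D=2k-1$. For small even girth, sharp bounds are known. Terwilliger \cite{t83} showed that a distance-regular graph with valency $k\geq3$ and even girth $g$ satisfies $D\leq(g/2-1)(k-1)+1$, and Koolen \cite{koolen} showed that equality holds only for the hypercubes and the doubled Odd graphs. This gives the following.

\begin{corollary}\label{cor:sharp}
With finitely many exceptions, a distance-regular graph with valency $k\geq3$ whose girth is not $3$, $5$, or $7$ has diameter at most $2k-1$, with equality if and only if it is a doubled Odd graph. In particular, this holds for bipartite distance-regular graphs.
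\end{corollary}

\pf For girth $4$ and $6$ this follows from the results just quoted. If the girth is at least eight, then Theorem \ref{thm:main} gives $D<k$ for all sufficiently large $k$. For each of the remaining values of $k$ it bounds the diameter, and hence the number of vertices. \epf

Note that exceptions do occur: the Foster graph has $k=3$ and $D=8$. Note finally that the exponent $3/4$ comes from the depth of the subtree in the proof of Theorem \ref{thm:theta}, which is about $h/2$. By Theorem \ref{thm:Dtheta}, any improvement of the bound on $\theta_1-a_1$ for large $h$, down to the order $\sqrt k$, would improve the bound on the girth accordingly.

\end{document}
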